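\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}\newcommand{\te}{\theta}
\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}\newcommand{\ve}{\varepsilon}\newcommand{\sig}{\sigma}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}\newcommand{\cG}{\mathcal G}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}\newcommand{\bbI}{\mathbb I}
\newcommand{\ex}{\operatorname{ex}}\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[A short proof of the quenched CLT and LIL]{A short proof of the CLT and LIL for non-uniformly partially expanding random dynamical systems}
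\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's quenched central limit theorem (CLT), functional law of the iterated logarithm (LIL) and coboundary criterion for non-uniformly (partially) expanding random maps under upper mixing conditions. Effective Ruelle--Perron--Frobenius (RPF) rates are obtained by subtracting a constant from a density at each step. The limit theorems then follow from a martingale decomposition whose error term is controlled by a scalar recursion. Neither projective metrics nor Kifer's inducing theorem are used, and both classes of maps and all three mixing conditions are treated together.
\end{abstract}
\maketitle

\section{Introduction and an overview of the main result}

\subsection{Random Birkhoff sums and a preview}
Let $\te$ be an invertible ergodic transformation of a probability space $(\Om,\mathcal F,\bbP)$, and let $T_\om:\cE_\om\to\cE_{\te\om}$ be random maps with equivariant Gibbs measures $\mu_\om$. For a random H\"older function $u_\om$ put
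$$
T_\om^n=T_{\te^{n-1}\om}\circ\cdots\circ T_\om,\qquad S_n^\om u=\sum_{j=0}^{n-1}u_{\te^j\om}\circ T_\om^j .
$$
The main theorem of \cite{H}, Theorem 27 there, gives explicit conditions under which these sums satisfy the CLT and the functional LIL for almost every $\om$. Expansion may be arbitrarily weak, provided that the environment mixes well enough to keep returning to a set $A$ on which it is uniform.

We reprove all three parts of that theorem, as Theorem \ref{CLT} below. A few slips in its printed formulation have to be corrected. They are listed in Remark \ref{slips}, and Section \ref{formulation} shows that the substantive corrections are unavoidable. The other limit theorems of \cite{H} are not considered here.

\subsubsection{An illustrating example}\label{Eg}
Given a random variable $a_\om\in[\frac12,1)$, let $T_\om$ map each of $[0,a_\om)$ and $[a_\om,1)$ affinely and increasingly onto $[0,1)$, and let $\mu_\om$ be Lebesgue measure. While $a_{\te^j\om}$ stays close to $1$, almost no memory is lost. The theorem applies, for instance, if the $a_{\te^j\om}$ are independent and the H\"older norm of $u_\om$ has a moment of order $p>2$.

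\subsection{On the approach}
The proof has three steps.

(1) The amount by which a positive function fails to lie in the natural cone shrinks by an explicit factor under the transfer operator. This leaves room to subtract a constant at every step, and gives effective RPF rates (Section \ref{RPFpf}).

(2) These rates are dominated by products of $w=1-\del_0\bbI_A$ along the orbit, for a constant $\del_0>0$. One linear recursion bounds the expectation of such a product under any of the three mixing conditions (Lemma \ref{mix}).

(3) The error in the martingale approximation is dominated by a solution of $G\circ\te=w(G+c)$, where $c$ is the norm of the centered observable. The hypotheses give $cG\in L^1$, and we do not need $G\in L^2$. Squaring the recursion shows that $G(\te^n\om)=o(\sqrt n)$ and that $G$ is square integrable over $A$. These two facts replace inducing (Section \ref{mart}).

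The only limit theorems quoted are the ergodic theorem and the standard CLT and LIL for martingales.

\subsection{A comparison with earlier work}
The proof in \cite{H} applies Birkhoff's contraction theorem to two families of cones and to their duals. It then induces on $A$, estimates return times separately under each mixing condition, and invokes \cite[Theorem 2.3]{K}. Later work \cite{H2} covers more general maps, under different quantitative hypotheses, again by cone contraction and inducing. The closest argument to step (3) is that of Dragi\v cevi\'c and Hafouta \cite[Sections 3--4]{DH}. They use the same fiberwise version of Gordin's decomposition \cite{G}, but their hypotheses make the transfer function square integrable, and they take the CLT from \cite{K}. In our situation a termwise $L^2$ bound would require the exponent $\frac12-\frac1p$ where the theorem has $1-\frac2p$.

Several ingredients are borrowed. Coupling by subtracting a constant is classical. We follow Korepanov, Kosloff and Melbourne \cite{KKM}; see also \cite{Z} and, for random maps, \cite{SS}. The two distortion estimates in Lemma \ref{LY} are the usual ones, taken from \cite{MSU,CV,SSV,H}. Sampling the environment at widely spaced times is the device of \cite{H} and \cite[Section 3]{H2}. The condition $cG\in L^1$ is a relative of the Dedecker--Rio criterion \cite{DR}, and transfer functions outside $L^2$ are studied in \cite{VS,Gi,KKM2}. What is added here is the common inequality \eqref{excess}, which makes coupling work in both settings, and the use of the squared recursion \eqref{square} in place of inducing.

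\section{Random expanding maps}
The setting is that of \cite[Section 2]{H}. The fibers $\cE_\om$ form a measurable family of compact subsets of a compact metric space $(\cX,d)$ of diameter at most $1$. The maps $T_\om$ and the bounded potentials $\phi_\om:\cE_\om\to\mathbb R$ are jointly measurable in $(\om,x)$. Fix $\al\in(0,1]$, let $v(g)$ be the $\al$-H\"older constant of $g$, and put $\|g\|=\|g\|_\infty+v(g)$. Such norms of measurable families are measurable in $\om$. Compactness serves only for measurability and for Section \ref{exist}. A fixed fiber such as $[0,1)$ is therefore also allowed once the Gibbs measures are given.

The transfer operators are
$$
\cL_\om g(x)=\sum_{T_\om y=x}e^{\phi_\om(y)}g(y),\qquad \cL_\om^n=\cL_{\te^{n-1}\om}\circ\cdots\circ\cL_\om .
$$
We assume that $\cL_\om1$ is positive and bounded. We also assume that the preimages of any $x,x'\in\cE_{\te\om}$ can be listed in pairs $y_i,y_i'$ such that
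$$
|\phi_\om(y_i)-\phi_\om(y_i')|\le H_\om d(x,x')^\al,
$$
and such that one of the following two sets of conditions holds.

\subsection{Properly expanding maps (setting I)}
There is $\gamma_\om>1$ with $d(y_i,y_i')\le\gamma_\om^{-1}d(x,x')$ for all $i$. The degree may be countably infinite. With $\ka_\om=\gamma_\om^\al$, we require
\begin{equation}\label{I}
H_\om\le\ka_{\te\om}-1 .
\end{equation}

\subsection{Maps with dominating expansion (setting II)}
Every point has $k_\om<\infty$ preimages. We have $d(y_i,y_i')\le l_\om d(x,x')$ for $q_\om<k_\om$ of the pairs, and $d(y_i,y_i')\le\gamma_\om^{-1}d(x,x')$ for the others, where $l_\om\ge1$ and $\gamma_\om>1$. Put
$$
a_\om=\frac{q_\om l_\om^\al+(k_\om-q_\om)\gamma_\om^{-\al}}{k_\om},\qquad
\ve_\om=\sup\phi_\om-\inf\phi_\om,\qquad \ka_\om=\frac{1}{e^{\ve_\om}a_\om}.
$$
We require
\begin{equation}\label{II}
\ka_\om>1,\qquad e^{\ve_\om}H_\om\le\frac{\ka_{\te\om}-1}{1+\ka_\om}.
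\end{equation}

\subsection{Frequently used random variables}
In both settings $\ka_\om>1$, and we define
$$
\eta(\om)=\frac{1-\ka_{\te\om}^{-1}}{1+\ka_\om},\qquad
\del(\om)=\tfrac12\eta(\om)e^{-2\ka_\om},\qquad
\pi_{\om,n}=\prod_{j=0}^{n-1}\bigl(1-\del(\te^j\om)\bigr).
$$
Both $\eta$ and $\del$ take values in $(0,\frac12)$.

\section{Preliminaries and main results}

\subsection{The measures $\mu_\om$}
An \emph{RPF triplet} is a measurable family of numbers $\la_\om>0$, H\"older functions $h_\om$ with $\inf h_\om>0$, and probability measures $\nu_\om$, such that
$$
\cL_\om h_\om=\la_\om h_{\te\om},\qquad \cL_\om^*\nu_{\te\om}=\la_\om\nu_\om,\qquad \nu_\om(h_\om)=1 .
$$
The Gibbs measures are $\mu_\om=h_\om\nu_\om$. Our results hold for every triplet, in particular for the one used in \cite{H}. For completeness, a triplet is constructed in Section \ref{exist}.

The positive operators $L_\om g=\cL_\om(gh_\om)/(\la_\om h_{\te\om})$ satisfy
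\begin{equation}\label{dual}
L_\om1=1,\qquad L_\om(g\cdot f\circ T_\om)=f\,L_\om g,\qquad \mu_{\te\om}(L_\om g)=\mu_\om(g)
\end{equation}
for bounded measurable $f$ and $g$. In particular $(T_\om)_*\mu_\om=\mu_{\te\om}$, so the skew product $\tau(\om,x)=(\te\om,T_\om x)$ preserves $\mu=\int\mu_\om\,d\bbP(\om)$.

\subsection{Upper mixing coefficients}
Let $\te$ be the shift of a stationary sequence $(X_j)_{j\in\mathbb Z}$. Let $\al_U(r)$, $\phi_U(r)$ and $\psi_U(r)$ be the least constants for which $\bbP(E\cap B)-\bbP(E)\bbP(B)$ is at most
$$
\al_U(r),\qquad \phi_U(r)\bbP(E),\qquad \psi_U(r)\bbP(E)\bbP(B),
$$
respectively, whenever $E\in\sig\{X_j:j\le k\}$ and $B\in\sig\{X_j:j\ge k+r\}$ for some $k$.

\subsection{The CLT and LIL}
\begin{assumption}\label{A}
There are a set $A$ with $\bbP(A)>0$ and constants $\ve,M>0$ such that
\begin{equation}\label{good}
\ka_\om\le M\quad\text{and}\quad\ka_{\te\om}^{-1}\le1-\ve\qquad\text{for }\om\in A.
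\end{equation}
There are also sets $A_r\in\sig\{X_j:|j|\le r\}$ with $\bbP(A_r)\to\bbP(A)$. We write $\beta_r=\bbP(A_r\setminus A)$.
\end{assumption}

In \cite[Assumption 20]{H} it is required instead that $B_\om\le M$ and $\rho(\om)\le1-\ve$ on $A$, for certain explicit variables $B_\om$ and $\rho(\om)$. This implies \eqref{good}. Indeed, $B_\om$ equals $24e^{4\ka_\om}(1+\ka_\om)^2$ or $12(1+2\ka_\om)^4$, so $B_\om\ge\ka_\om$. Also $\rho=\tanh(D/4)$, where $D\ge2\ln\frac{1+z}{1-z}$ and $z\ge\ka_{\te\om}^{-1}$ is the variable called $q(\om)$ or $\zeta_\om$ there. Hence $\rho(\om)\ge\ka_{\te\om}^{-1}$.

Put $\tilde u_\om=u_\om-\mu_\om(u_\om)$ and $c(\om)=\|\tilde u_\om\|$. Let
$$
n_A(\om)=\min\{n\ge1:\te^n\om\in A\},\qquad U(\om,x)=S^\om_{n_A(\om)}\tilde u(x).
$$

\begin{theorem}[CLT and LIL]\label{CLT}
In either setting, let Assumption \ref{A} hold and let $c\in L^p(\bbP)$ for some $p>2$. Suppose that $\sum_n\bigl(\beta_{[Cn/\ln n]}\ln n\bigr)^{1-2/p}<\infty$ for all $C>0$, and that one of the following holds:
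\begin{itemize}
\item[(M1)] $\sum_n\al_U([Cn/\ln n])^{1-2/p}<\infty$ for all $C>0$;
\item[(M2)] $\limsup_r\phi_U(r)<\bbP(A)$;
\item[(M3)] $\limsup_r\psi_U(r)<\frac1{1-\bbP(A)}-1$.
\end{itemize}
Then:

(i) There is $\sig\ge0$ such that $n^{-1}\Var_{\mu_\om}(S_n^\om u)\to\sig^2$ for $\bbP$-a.e.\ $\om$. Moreover, $\sig=0$ if and only if
\begin{equation}\label{cob}
U=q-q\circ\tau^{n_A}\qquad\mu\text{-a.e.\ over }A
\end{equation}
for some measurable $q$ with $\int_A\mu_\om(q_\om^2)\,d\bbP<\infty$. In setting I one can then arrange that \eqref{cob} holds for a.e.\ $\om\in A$ and every $x$.

(ii) For $\bbP$-a.e.\ $\om$, the law of $n^{-1/2}S_n^\om\tilde u$ under $\mu_\om$ converges weakly to $N(0,\sig^2)$.

(iii) Suppose $\sig>0$. Let $W_n\in C[0,1]$ interpolate linearly between the values
$$
W_n(k/n)=\bigl(2\sig^2n\ln\ln(\sig^2n)\bigr)^{-1/2}S_k^\om\tilde u,\qquad 0\le k\le n.
$$
Then $\mu$-a.s.\ the sequence $(W_n)_{n\ge3/\sig^2}$ is relatively compact. Its limit points are exactly the absolutely continuous functions $f$ with $f(0)=0$ and $\int_0^1\dot f^2\le1$.
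\end{theorem}

\begin{remark}\label{slips}
Apart from evident misprints, such as ``$\sig>0$'' for ``$\sig=0$'' in (i), this differs from the printed statement in two places.

(a) Assumption 20 of \cite{H} defines $\beta_r$ as $\bbP(A\setminus A_r)$. The proof there (see the proof of Corollary 54) uses it as a bound for $\bbP(A_r\setminus A)$, which is our definition. The reading $\beta_r=\bbP(A\triangle A_r)$ is covered as well. With the printed definition the theorem is false, by Example \ref{cex1}.

(b) In \cite{H}, \eqref{cob} is asserted for every $x$ in both settings. In setting II this can fail off the support of $\mu_\om$, by Example \ref{cex2}.
\end{remark}

\subsection{Key technical tool: effective RPF rates}
The next result needs no mixing. It plays the role of \cite[Theorem 47]{H}, with different explicit constants.

\begin{theorem}\label{RPF}
For $\bbP$-a.e.\ $\om$, all $n\ge0$ and all H\"older $g$ with $\mu_\om(g)=0$, writing $\ka=\ka_{\te^n\om}$,
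$$
\|L_\om^ng\|_\infty\le4e^{3\ka}\pi_{\om,n}\|g\|,\qquad v(L_\om^ng)\le24\ka e^{3\ka}\pi_{\om,n}\|g\| .
$$
\end{theorem}
It is proved in Section \ref{RPFpf}. Only the first bound is needed for Theorem \ref{CLT}.

\section{Proof of the limit theorem based on the RPF rates}

\subsection{Decay along the visits to $A$}
By \eqref{good}, $\del(\om)\ge\del_0:=\ve e^{-2M}/(2+2M)$ on $A$. Put
$$
w=1-\del_0\bbI_A,\qquad w_n=\prod_{j=0}^{n-1}w\circ\te^j,\qquad K=8e^{3M}.
$$
We claim that for H\"older $g$ with $\mu_\om(g)=0$,
\begin{equation}\label{decay}
\|L_\om^ng\|_\infty\le Kw_n(\om)\|g\| .
\end{equation}
By \eqref{dual}, the operators $L_\om$ do not increase the supremum norm. This gives the claim if $w_n(\om)=1$. Otherwise, let $k<n$ be the last time with $\te^k\om\in A$ and apply Theorem \ref{RPF} at time $k$, using $\ka_{\te^k\om}\le M$ and $\pi_{\om,k}\le w_k(\om)\le2w_n(\om)$.

It follows that $\mu$ is ergodic. Indeed, let $F$ be bounded and $\tau$-invariant. For $g$ as above,
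$$
\mu_\om(gF_\om)=\mu_{\te^n\om}(F_{\te^n\om}L_\om^ng)\to0,
$$
since $w_n\to0$ a.s. H\"older functions determine measures, so $F_\om$ is $\mu_\om$-a.e.\ constant. This constant is a $\te$-invariant function of $\om$, and hence does not depend on $\om$.

\subsection{The mixing estimate}
\begin{lemma}\label{mix}
Under any of (M1), (M2), (M3) we have $\sum_n(\bbE w_n)^{1-2/p}<\infty$.
\end{lemma}
\begin{proof}
Let $E$ and $B$ be as in the definition of the mixing coefficients, with gap $r$, and suppose $\bbP(B)=1-\bbP(A_r)$. Since $\bbP(A_r)\to\bbP(A)$, each of the three conditions provides $s\in(0,1)$ such that, for all large $r$,
$$
\bbP(E\cap B)\le s\,\bbP(E)+e_r .
$$
Here $e_r=\al_U(r)$ under (M1), and $e_r=0$ otherwise. Integrating over the level sets $E=\{Y>t\}$ gives $\bbE[Y\bbI_B]\le s\,\bbE Y+e_r$ for every $Y\in[0,1]$ that is measurable with respect to the same past.

Apply this to $Y_i=\prod_{j<i}(1-\del_0\bbI_{A_r})\circ\te^{3rj}$ and $B=\te^{-3ri}(\Om\setminus A_r)$. Since $Y_{i+1}=Y_i(1-\del_0+\del_0\bbI_B)$, we get
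$$
\bbE Y_{i+1}\le b\,\bbE Y_i+\del_0e_r,\qquad b=1-\del_0(1-s)<1 .
$$
If $3rm\le n$, then $w_n\le Y_m$ unless $\te^{3rj}\om\in A_r\setminus A$ for some $j<m$. Hence
$$
\bbE w_n\le b^m+\frac{e_r}{1-s}+m\beta_r .
$$
Take $r=[Cn/\ln n]$ and $m=[\ln n/(3C)]$, and raise each term to the power $1-2/p$. The first term is summable in $n$ if $C$ is small. The other two are summable by hypothesis.
\end{proof}

\subsection{A martingale coboundary representation}\label{mart}
We use the following standard fact twice.
\begin{lemma}\label{erg}
Let $F$ be a finite measurable function on $\Om$ such that $F\circ\te-F$ is bounded above by an integrable function. Then $F\circ\te-F$ is integrable, and $F(\te^n\om)=o(n)$ a.s.
\end{lemma}
\begin{proof}
By the ergodic theorem, $(F\circ\te^n-F)/n$ converges a.s.\ to $\bbE[F\circ\te-F]\in[-\infty,\infty)$. It also converges to $0$ in probability, so the limit is $0$.
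\end{proof}

Define
$$
G=\sum_{n\ge1}(c\,w_n)\circ\te^{-n},\qquad
\chi_\om=\sum_{n\ge1}L^n_{\te^{-n}\om}\tilde u_{\te^{-n}\om}.
$$
Since $0\le w_n\le1$, H\"older's inequality and Lemma \ref{mix} give
$$
\bbE[(1+c)G]\le\|1+c\|_p\,\|c\|_p\sum_{n\ge1}(\bbE w_n)^{1-2/p}<\infty .
$$
So $G$ is a.s.\ finite and $cG\in L^1$. By \eqref{decay}, the series for $\chi_\om$ converges uniformly and $\|\chi_\om\|_\infty\le KG(\om)$. Shifting the index in the two series gives
$$
G\circ\te=w\,(c+G),\qquad \chi_{\te\om}=L_\om(\tilde u_\om+\chi_\om).
$$

Squaring the first identity, we obtain
\begin{equation}\label{square}
G^2\circ\te-G^2=c^2+2cG-(1-w^2)(c+G)^2 .
\end{equation}
The right side is at most $c^2+2cG\in L^1$, so Lemma \ref{erg} applies to $G^2$. In particular, the last term of \eqref{square} is integrable. As $1-w^2\ge\del_0\bbI_A$, we conclude that
\begin{equation}\label{Gfacts}
G(\te^n\om)=o(\sqrt n)\ \text{ a.s.},\qquad \int_AG^2\,d\bbP<\infty .
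\end{equation}

Next put $m=\tilde u+\chi-\chi\circ\tau$. The second identity and \eqref{dual} give $L_\om m_\om=0$ and
\begin{equation}\label{m2}
L_\om(m_\om^2)=L_\om\bigl((\tilde u_\om+\chi_\om)^2\bigr)-\chi_{\te\om}^2 .
\end{equation}
Integrate \eqref{m2} against $\mu_{\te\om}$. With $V(\om)=\mu_\om(\chi_\om^2)$, the result is
$$
V(\te\om)-V(\om)=\mu_\om(\tilde u_\om^2+2\tilde u_\om\chi_\om)-\mu_\om(m_\om^2).
$$
The first term on the right is at most $c^2+2KcG\in L^1$ in absolute value. Lemma \ref{erg}, now applied to $V$, shows that
$$
\sig^2:=\int m^2\,d\mu<\infty .
$$

Because $L_\om m_\om=0$, the functions $m\circ\tau^j$ are reverse martingale differences in two senses: under $\mu$, for the preimages under $\tau^j$ of the full $\sig$-algebra, and under a.e.\ $\mu_\om$, for the preimages under $T_\om^j$ of the Borel $\sig$-algebras. Finally, by \eqref{Gfacts},
\begin{equation}\label{approx}
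\|S_n^\om\tilde u-S_n^\om m\|_\infty\le KG(\om)+KG(\te^n\om)=o(\sqrt n)\qquad\bbP\text{-a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{CLT}}
We quote two results about martingales.

\smallskip
(A) \cite[Theorem 2.3]{M}. Let $(\xi_{n,i})_{i\le n}$ be a martingale difference array. Suppose that $\max_i|\xi_{n,i}|$ is bounded in $L^2$ and tends to $0$ in probability, and that $\sum_i\xi_{n,i}^2\to1$ in probability. Then $\sum_i\xi_{n,i}$ converges in law to $N(0,1)$.

\smallskip
(B) \cite[Corollary 2.5]{CM}. Let $\tau$ be ergodic and $m\in L^2$. Suppose that $(m\circ\tau^j)$ is adapted to a decreasing filtration $(\cG_j)$, with $\bbE[m\circ\tau^j\mid\cG_{j+1}]=0$. Then, on an extension of the probability space, there are independent $N(0,\|m\|_2^2)$ variables $Z_j$ such that
$$
\max_{k\le n}\Bigl|\sum_{j<k}(m\circ\tau^j-Z_j)\Bigr|=o(\sqrt{n\ln\ln n})\quad\text{a.s.}
$$

\subsubsection{The variance}
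By orthogonality and the ergodic theorem for $\te$,
\begin{equation}\label{var}
\frac1n\mu_\om\bigl((S_n^\om m)^2\bigr)=\frac1n\sum_{j<n}\mu_{\te^j\om}(m_{\te^j\om}^2)\to\sig^2\qquad\bbP\text{-a.s.}
\end{equation}
Together with \eqref{approx}, this proves the first assertion of (i). It also proves (ii) when $\sig=0$.

\subsubsection{The CLT and the LIL}
Let $\sig>0$. By the ergodic theorem for $\tau$ and Fubini's theorem, for a.e.\ $\om$ we have $n^{-1}\sum_{j<n}m^2\circ\tau^j\to\sig^2$ $\mu_\om$-a.s. Consequently $n^{-1}\max_{j<n}m^2\circ\tau^j\to0$ $\mu_\om$-a.s. The variables
$$
\xi_{n,i}=\frac{m\circ\tau^{n-i}}{\sig\sqrt n},\qquad 1\le i\le n,
$$
form a martingale difference array under $\mu_\om$, and their maxima are bounded in $L^2$ by \eqref{var}. So (A) and \eqref{approx} give (ii).

By (B) and \eqref{approx}, $W_n$ is a.s.\ within $o(1)$, uniformly on $[0,1]$, of the corresponding polygonal line for the $Z_j$. Thus (iii) follows from Strassen's theorem \cite{S}, which is assertion (iii) for independent $N(0,\sig^2)$ summands.

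\subsubsection{The coboundary criterion}
If $\sig=0$, then $m=0$ $\mu$-a.e. Hence \eqref{cob} holds with $q=-\chi$, which is square integrable over $A$ by \eqref{Gfacts}.

Conversely, suppose that \eqref{cob} holds, and define $\hat q=U+q\circ\tau^{n_A}$ over all of $\Om$. Then $\hat q=q$ a.e.\ over $A$. Considering separately the cases $\te\om\in A$ and $\te\om\notin A$, we get $\tilde u=\hat q-\hat q\circ\tau$ a.e. Therefore $n^{-1/2}S_n^\om\tilde u\to0$ in $\mu$-probability. On the other hand, integrating (ii) over $\om$ shows that its law under $\mu$ tends to $N(0,\sig^2)$. So $\sig=0$.

It remains to treat every $x$ in setting I. There $\prod_{j<n}\gamma_{\te^j\om}\to\infty$ a.s. Given a ball $B$ in $\cE_\om$, every point of $\cE_{\te^n\om}$ thus has a $T_\om^n$-preimage in $B$ once $n$ is large. So $\mu_\om(B)=\mu_{\te^n\om}(L_\om^n\bbI_B)>0$, and $\mu_\om$ has full support. By \eqref{m2}, $L_\om(m_\om^2)$ is a uniform limit of H\"older functions. If $\sig=0$, it is nonnegative with zero integral, so it vanishes identically. All weights of $L_\om$ are positive, and so $m_\om(x)=0$ for every $x$. \qed

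\section{Proof of the RPF rates (Theorem \ref{RPF})}\label{RPFpf}

\subsection{The distortion of a positive function}
For a H\"older function $f$ with $\inf f>0$ put
$$
R(f)=v(\ln f)\ \text{ in setting I},\qquad R(f)=\frac{v(f)}{\inf f}\ \text{ in setting II}.
$$
Multiplying $f$ by a positive constant does not change $R(f)$. In both settings we have:
\begin{itemize}
\item[(R1)] $v(\ln f)\le R(f)$, and hence $\sup f\le e^{R(f)}\inf f$;
\item[(R2)] $R(f-t)\le R(f)/(1-t/\inf f)$ for constants $0\le t<\inf f$;
\item[(R3)] if $R(h)\le\ka$, $\ka\ge1$ and $\|g\|\le\frac14$, then $R(h(1+g))\le2\ka$.
\end{itemize}
Properties (R1) and (R2) are immediate or follow by differentiating the logarithm. In setting I, (R3) holds because $v(\ln(1+g))\le\frac13$. In setting II we have $\sup h\le2\ka\inf h$, so
$$
v(h(1+g))\le\ka\bigl(1+\|g\|_\infty+2v(g)\bigr)\inf h\le\tfrac32\ka\inf h,
$$
while $\inf h(1+g)\ge\frac34\inf h$.

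For $f$ defined on $\cE_\om$, call $\ex_\om(f)=\max(R(f)/\ka_\om-1,0)$ the \emph{excess} of $f$.

\begin{lemma}\label{LY}
In both settings,
\begin{equation}\label{excess}
\ex_{\te\om}(\cL_\om f)\le(1-\eta(\om))\ex_\om(f).
\end{equation}
\end{lemma}
\begin{proof}
Drop the subscript $\om$, and write $\ka'=\ka_{\te\om}$ and $t=1+\ex(f)$. Then $t\ge1$ and $R(f)\le t\ka$.

In setting I, the ratio of $e^{\phi(y_i)}f(y_i)$ to $e^{\phi(y_i')}f(y_i')$ is at most $\exp\bigl((H+R(f)/\ka)d(x,x')^\al\bigr)$. Summing over $i$ and using \eqref{I} gives $R(\cL f)\le t+\ka'-1$.

In setting II, comparing paired terms gives
$$
v(\cL f)\le ke^{\sup\phi}\bigl(a\,v(f)+H\sup f\bigr),\qquad \inf\cL f\ge ke^{\inf\phi}\inf f .
$$
Since $\sup f\le(1+R(f))\inf f$, condition \eqref{II} yields
$$
R(\cL f)\le t+(\ka'-1)\frac{1+t\ka}{1+\ka}=\ka'\bigl(1+(1-\eta)(t-1)\bigr).
$$
As $t\ge1$, this bound is valid in setting I too, and it gives \eqref{excess}.
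\end{proof}

\subsection{Coupling}
\begin{lemma}\label{couple}
Let $\nu_0,\dots,\nu_n$ be probability measures on $\cE_\om,\dots,\cE_{\te^n\om}$ with $\cL_{\te^j\om}^*\nu_{j+1}=\la_j\nu_j$. Let
$$
\cD_j=\{f:\ R(f)\le2\ka_{\te^j\om},\ \nu_j(f)=1\}.
$$
For all $f,\bar f\in\cD_0$ there are $f_n,\bar f_n\in\cD_n$ such that
$$
\frac{\cL_\om^n(f-\bar f)}{\la_0\cdots\la_{n-1}}=\pi_{\om,n}\,(f_n-\bar f_n).
$$
\end{lemma}
\begin{proof}
By induction it suffices to treat $n=1$. Write $\eta=\eta(\om)$ and $\del=\del(\om)$. By (R1), $\inf f\ge e^{-2\ka_\om}$, so $\del\le\frac12\eta\inf f$. By (R2),
$$
\ex_\om(f-\del)\le\frac{2}{1-\eta/2}-1\le\frac1{1-\eta}.
$$
Lemma \ref{LY} now shows that $\cL_\om(f-\del)$ has excess at most $1$. Hence
$$
f_1=\frac{\cL_\om(f-\del)}{\la_0(1-\del)}\in\cD_1 .
$$
Define $\bar f_1$ in the same way and subtract.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RPF}]
By Lemma \ref{LY}, the random variable $Z(\om)=\ex_\om(h_\om)$ satisfies $Z\circ\te\le(1-\eta)Z$. Since $Z\circ\te$ and $Z$ have the same law and $\eta>0$, we get $Z=0$ a.s. That is, $R(h_\om)\le\ka_\om$.

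We may assume $\|g\|=\frac14$. Take $\nu_j=\nu_{\te^j\om}$. Then $h_\om$ belongs to $\cD_0$, and so does $h_\om(1+g)$ by (R3). Lemma \ref{couple} gives
$$
L_\om^ng=\pi_{\om,n}\Bigl(\frac{f_n}{h_{\te^n\om}}-\frac{\bar f_n}{h_{\te^n\om}}\Bigr),\qquad f_n,\bar f_n\in\cD_n .
$$
By (R1), each of the two quotients takes values in $(0,e^{3\ka}]$, and its logarithm has H\"older constant at most $3\ka$. Both bounds follow.
\end{proof}

\section{Complements}
Nothing in this section is used in the proofs above.

\subsection{Existence of the RPF triplet}\label{exist}
Suppose $R(f)\le2\ka_\om$, and put $Q_n=\cL_\om^nf/\cL_\om^n1$. Fix $x\in\cE_{\te^n\om}$. Apply Lemma \ref{couple} to the point mass at $x$ and its normalized pullbacks, with the functions $f/Q_n(x)$ and $1$. The normalization of $\cL_\om^n1$ lies in $\cD_n$ by Lemma \ref{LY}, so (R1) gives
$$
\|Q_n/Q_n(x)-1\|_\infty\le e^{4\ka_{\te^n\om}}\pi_{\om,n}.
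$$
By recurrence, the right side has lower limit $0$ a.s. The intervals $[\inf Q_n,\sup Q_n]$ are nested because $\cL$ is positive, so they shrink to a point $\nu_\om(f)$. Adding constants extends this limit to all H\"older $f$. It is a positive normalized functional, hence a probability measure. By construction $\cL_\om^*\nu_{\te\om}=\la_\om\nu_\om$, where $\la_\om=\nu_{\te\om}(\cL_\om1)$.

Now let $h_\om^{(n)}=\cL^n_{\te^{-n}\om}1/(\la_{\te^{-n}\om}\cdots\la_{\te^{-1}\om})$. Then $\nu_\om(h_\om^{(n)})=1$ and $R(h_\om^{(n)})\le\ka_\om$. Lemma \ref{couple}, applied to $h^{(k)}_{\te^{-n}\om}$ and $1$, gives
$$
\|h_\om^{(n+k)}-h_\om^{(n)}\|_\infty\le e^{2\ka_\om}\pi_{\te^{-n}\om,n}\to0\qquad(n\to\infty).
$$
The limit $h_\om$ completes the triplet, which is measurable because it is built from pointwise limits.

\subsection{On the formulation of the theorem}\label{formulation}
\begin{example}\label{cex1}
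The theorem fails with $\beta_r=\bbP(A\setminus A_r)$. Let $\te$ be the fair Bernoulli shift on $\{0,1\}^{\mathbb Z}$, so that all the mixing coefficients vanish. For $k\ge1$ choose a Rokhlin tower of height $2\cdot4^k$ and total measure $2^{-k}$. Let $k(\om)$ be the largest index of a tower containing $\om$, or $0$ if there is none; it is a.s.\ finite. In Section \ref{Eg} take $a_\om=1-4^{-k(\om)-1}$, $\al=1$ and $u(x)=x$. Then $L_\om\tilde u=b(\om)\tilde u$, where
$$
b(\om)=a_\om^2+(1-a_\om)^2\ge1-\tfrac12 4^{-k(\om)} .
$$
The correlation at lag $n$ is $b_n/12>0$, where $b_n=\prod_{j<n}b\circ\te^j$. On the lower half of the $k$-th tower, $b_n\ge\frac12$ for all $n\le4^k$. Thus $\sum_n\bbE b_n\ge2^{k-2}$ for every $k$, and the ergodic theorem gives $n^{-1}\Var_{\mu_\om}(S_n^\om u)\to\infty$ a.s.

However, the variables of \cite{H} satisfy $\rho(\om)<1$ and $B_\om<\infty$ here. By inner regularity there is a compact set $A$ of positive measure on which $\rho\le1-\ve$ and $B_\om\le M$, for suitable $\ve$ and $M$. Let $A_r$ be the union of the cylinders on $[-r,r]$ that meet $A$. Then $A_r\downarrow A$, so $\bbP(A_r)\to\bbP(A)$ and $\bbP(A\setminus A_r)=0$.
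\end{example}

\begin{example}\label{cex2}
In setting II, \eqref{cob} need not hold at every point. Let $\Om=A$ be a single point, $\phi=0$ and $\al=1$. Let $T$ map $[0,\frac14)$, $[\frac14,\frac12)$ and $[\frac12,1)$ affinely and increasingly onto $[0,\frac15)$, $[\frac15,1)$ and $[0,1)$, respectively. The two inverse branches have Lipschitz constants $\frac54$ and $\frac12$, so $a=\frac78<1$. Both contract $[\frac14,1)$ into itself, and $\mu$ is their equally weighted self-similar measure. The function $u(x)=\max(\frac14-x,0)$ vanishes $\mu$-a.e., so $\sig=0$. Yet \eqref{cob} fails at the fixed point $0$ for every $q$.
\end{example}

\begin{thebibliography}{99}
\bibitem{CV} A. Castro and P. Varandas, \emph{Equilibrium states for non-uniformly expanding maps: decay of correlations and strong stability}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 225--249.
\bibitem{CM} C. Cuny and F. Merlev\`ede, \emph{Strong invariance principles with rate for ``reverse'' martingale differences and applications}, J. Theoret. Probab. 28 (2015), 137--183; arXiv:1209.3677.
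\bibitem{DR} J. Dedecker and E. Rio, \emph{On the functional central limit theorem for stationary processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 1--34.
\bibitem{DH} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Iterated invariance principle for random dynamical systems}, arXiv:2312.04550.
\bibitem{Gi} D. Giraudo, \emph{Integrability conditions on coboundary and transfer function for limit theorems}, arXiv:1505.05763.
\bibitem{G} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.
\bibitem{H} Y. Hafouta, \emph{Explicit conditions for the CLT and related results for non-uniformly partially expanding random dynamical systems via effective RPF rates}, Adv. Math. 426 (2023); arXiv:2208.00518, whose numbering we follow.
\bibitem{H2} Y. Hafouta, \emph{Spectral methods for limit theorems for random expanding transformations}, arXiv:2311.12950.
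\bibitem{K} Y. Kifer, \emph{Limit theorems for random transformations and processes in random environments}, Trans. Amer. Math. Soc. 350 (1998), 1481--1518.
\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, \emph{Explicit coupling argument for nonuniformly hyperbolic transformations}, arXiv:1602.03795.
\bibitem{KKM2} A. Korepanov, Z. Kosloff and I. Melbourne, \emph{Martingale-coboundary decomposition for families of dynamical systems}, arXiv:1608.01853.
\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance expanding random mappings, thermodynamical formalism, Gibbs measures and fractal geometry}, Lecture Notes in Math. 2036, Springer, 2011.
\bibitem{M} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974), 620--628.
\bibitem{SSV} M. Stadlbauer, S. Suzuki and P. Varandas, \emph{Thermodynamic formalism for random non-uniformly expanding maps}, Comm. Math. Phys. 385 (2021), 369--427.
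\bibitem{SS} M. Stenlund and H. Sulku, \emph{A coupling approach to random circle maps expanding on the average}, arXiv:1306.2942.
\bibitem{S} V. Strassen, \emph{An invariance principle for the law of the iterated logarithm}, Z. Wahrsch. Verw. Gebiete 3 (1964), 211--226.
\bibitem{VS} D. Voln\'y and P. Samek, \emph{On the invariance principle and the law of iterated logarithm for stationary processes}, in Mathematical Physics and Stochastic Analysis, World Scientific, 2000.
\bibitem{Z} R. Zweim\"uller, \emph{Kuzmin, coupling, cones, and exponential mixing}, Forum Math. 16 (2004), 447--457.
\end{thebibliography}
\end{document}
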